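\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Per}{\mathit{Per}}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{{\bf Permanent versus determinant:\\ saturations via linear algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S(\Det_n)$ be the monoid of highest weights in the coordinate ring of the orbit
closure of the $n\times n$ determinant, where $n>2$. B\"urgisser, H\"uttenhain, and
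Ikenmeyer showed that every partition with at most $n$ rows and size divisible by~$n$
lies in the saturation of this monoid. We give a short proof, based on Hadamard's
inequality and Gram--Schmidt orthogonalization. It needs no normalization, no results on
plethysms, and no computer calculation. With one further argument we remove the bound on
the number of rows, which determines the saturation completely.
\end{abstract}

\section{Introduction}

Valiant~\cite{Val} conjectured that the $m\times m$ permanent $\per_m$ is not the
determinant of an $n\times n$ matrix of affine linear forms unless $n$ grows
superpolynomially in~$m$. Mulmuley and Sohoni~\cite{MS1,MS2} proposed to prove this by
comparing the representations supported on two orbit closures.

Let $W_N$ be the space of complex forms of degree $n$ in $x_1,\ldots,x_N$. The group
$\Gl_N$ acts on forms by $(gf)(x):=f(g^Tx)$, and on functions of forms by
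$(gF)(f):=F(g^{-1}f)$. Write $V(\la)$ for the irreducible $\Gl_N$-module of highest
weight $\la\in\Z^N$. To an irreducible closed $\Gl_N$-stable subvariety $Z\subseteq W_N$
with coordinate ring $\Oh(Z)$ one attaches the monoid
\[
 S(Z):=\{\la\in\Z^N \mid V(\la)^* \text{ occurs in } \Oh(Z)\}.
\]
Its elements are partitions whose size $|\la|:=\sum_i\la_i$ is divisible by~$n$.

Take $N=n^2$ and $m<n$. Let $\Det_n$ be the orbit closure of the determinant, and
$\Per_{n,m}$ that of $y^{n-m}\per_m$, where $y$ is a variable not occurring in $\per_m$.
An expression of $\per_m$ as an $n\times n$ determinant would give
$\Per_{n,m}\subseteq\Det_n$, and so $S(\Per_{n,m})\subseteq S(\Det_n)$. For this reason
an element of $S(\Per_{n,m})\setminus S(\Det_n)$ is called a \emph{representation
theoretic obstruction}. It has at most $m^2+1$ nonzero parts~\cite[\S6.3]{BLMW}, hence at
most $n$ in the range of interest $n>m^2$.

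For a submonoid $S\subseteq\Z^N$, let $A(S)$ be the group it generates. The
\emph{saturation} of $S$ is
\[
 \Sat(S):=\{\la\in A(S)\mid s\la\in S \text{ for some integer } s\ge1\},
\]
and the \emph{holes} of $S$ are the elements of $\Sat(S)\setminus S$. The purpose of this
note is to give a simple proof of the main result of~\cite{BHI}.

\begin{theorem}[B\"urgisser, H\"uttenhain, Ikenmeyer]\label{th:main}
Let $n>2$. Every partition with at most $n$ parts and size divisible by $n$ belongs to
$\Sat(S(\Det_n))$. Consequently, the obstructions described above are holes of
$S(\Det_n)$.
\end{theorem}

The proof consists of evaluating highest weight vectors at explicit products of linear
forms. With other test forms it gives the whole saturation. We prove this extension last;
Theorem~\ref{th:main} does not depend on it.

\begin{theorem}\label{th:full}
Let $n>2$. Then $\Sat(S(\Det_n))$ is the set of all partitions with at most $n^2$ parts
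and size divisible by~$n$.
\end{theorem}

Thus obstructions are holes for all $n>\max(m,2)$, and this stays true if the padded
permanent is replaced by any other form in $W_{n^2}$.

\subsection{Related work}

The proof in~\cite{BHI} passes from $\Det_n$ to the Chow variety of products of linear
forms, and from there to its normalization, which Brion~\cite{Bri} described in terms of
plethysms. It shows that normalizing preserves the saturation. It then obtains the cone
spanned by the monoid from the solution of Weintraub's conjecture~\cite{BCIeven}, and the
group from a column-adding identity for plethysms and two machine computations. We keep
the Chow variety and the division into cone and group, and use none of the other steps.
Unlike~\cite[Prop.~2]{BHI}, our argument gives no bound on the stretching factor~$s$.

The use of the Chow variety in this problem is due to Kumar~\cite{Kum}. For even $n$,
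assuming the Alon--Tarsi conjecture, he showed that $n\la\in S(\Det_n)$ for every
partition $\la$ with at most $n$ parts. Like him, we reduce to rectangular partitions,
that is, to invariants of forms in fewer variables. The Alon--Tarsi conjecture asserts
that one particular invariant does not vanish. We only need some invariant not to vanish,
and a norm estimate suffices for that.

B\"urgisser, Ikenmeyer, and Panova~\cite{BIP} later showed that there are no obstructions
at all when $n\ge m^{25}$. Their theorem concerns partitions with a very long first row
and does not contain Theorem~\ref{th:main}. For the larger monoid defined by rectangular
Kronecker coefficients, the analogue of Theorem~\ref{th:full} is known: the cone was
found in~\cite{BCIkron} and the group, for $n\ge7$, in~\cite{IP}. We know of no earlier
proof for $S(\Det_n)$ itself. The monoid defined by symmetric rectangular Kronecker
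coefficients contains $S(\Det_n)$ by~\cite{BLMW}. So Theorem~\ref{th:full} also confirms
the conjecture in~\cite[\S1.1]{BHI} that this monoid generates the group
$\{\la\in\Z^{n^2}\mid n \text{ divides } |\la|\}$ for $n>2$.

Our tools are classical. Lemma~\ref{le:inv} is the basic property of Hilbert's null
cone~\cite{Hil}, and the semistability of configurations in general position, which
underlies Proposition~\ref{pr:cone}, is well known; compare~\cite[Ch.~3]{MFK}.
Lemma~\ref{le:hess} imitates the construction of seminvariants of binary forms by a
Tschirnhaus transformation, and is in the spirit of the local structure
theorem~\cite{BLV}. For Theorem~\ref{th:full} we borrow from~\cite{BCIkron} the idea of
using Weyl's clock and shift matrices. We combine it with the convexity argument of Kempf
and Ness~\cite{KN} and a condition on monomials that goes back to Dadok and
Kac~\cite{DK}; see~\cite{BI} and~\cite[\S6]{DM} for similar criteria. What we need from
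these sources is proved below.

\section{Preliminaries}

Fix $n>2$ and an irreducible closed $\Gl_N$-stable subvariety $Z\subseteq W_N$. Write
$(f\circ g)(x):=f(gx)$. Invertible matrices are dense, so $Z$ is stable under all linear
substitutions. For $k\le N$ we regard $W_k\subseteq W_N$ and $\Z^k\subseteq\Z^N$. The
standard basis vectors are denoted by $e_i$, and $\omega_k:=e_1+\cdots+e_k$.

Call a polynomial function $F$ on $W_k$ a \emph{semi-invariant of weight} $\la\in\Z^k$ if
\[
 F(f\circ b)=b_{11}^{\la_1}\cdots b_{kk}^{\la_k}\,F(f)
\]
for all $f\in W_k$ and all upper triangular $b\in\Gl_k$. For such an $F$,
\begin{equation}\label{eq:test}
 F(p)\ne0 \text{ for some } p\in Z\cap W_k \quad\Longrightarrow\quad \la\in S(Z).
\end{equation}
Indeed, the upper triangular matrices in $\Gl_N$ preserve
$\C^k=\langle e_1,\ldots,e_k\rangle$, so $f\mapsto F(f|_{\C^k})$ is a semi-invariant of
weight $\la$ on $W_N$. Its restriction to $Z$ is a nonzero lowest weight vector of weight
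$-\la$, and therefore generates a copy of $V(\la)^*$.

The first lemma produces elements of the monoid $S(Z)$, and the second produces elements
of the group $A(S(Z))$.

\begin{lemma}\label{le:inv}
Let $p\in Z\cap W_k$. If the orbit $\{p\circ g\mid g\in\Sl_k\}$ is bounded away from~$0$,
then $S(Z)$ contains a positive multiple of $\omega_k$.
\end{lemma}

\begin{proof}
The Euclidean and Zariski closures of an orbit agree~\cite[Thm.~2.33]{Mum}. Hence some
polynomial function on $W_k$ vanishes on the orbit and has value $1$ at~$0$. Averaging it
over $\SU_k$ keeps both properties and makes it $\Sl_k$-invariant, as $\SU_k$ is Zariski
dense in $\Sl_k$. One of its homogeneous components $F$, of degree $d>0$ say, is then
nonzero at~$p$. Since $\Gl_k=\C^*\cdot\Sl_k$, the invariant $F$ transforms under $\Gl_k$
by a character of degree $nd$, which must be $\det^{nd/k}$. Now apply~\eqref{eq:test}.
\end{proof}

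For $f\in W_k$ let $H(f):=\big(\partial_i\partial_jf(e_1)\big)_{i,j\le k}$ be the Hessian
matrix of $f$ at~$e_1$.

\begin{lemma}\label{le:hess}
Let $p\in Z\cap W_k$. If $H(p)$ is diagonal and invertible, then $\alpha\in A(S(Z))$ for
every monomial $x^\alpha$ occurring in~$p$.
\end{lemma}

\begin{proof}
An upper triangular $b\in\Gl_k$ satisfies $be_1=b_{11}e_1$, so the chain rule gives
\[
 H(f\circ b)=b_{11}^{\,n-2}\;b^TH(f)\,b .
\]
Thus the leading principal minors $\Delta_1,\ldots,\Delta_k$ of $H$ are semi-invariants.
Let $\Delta$ be their product and $\delta$ its weight.

Suppose $\Delta(f)\ne0$. By Gram--Schmidt, there is a unique upper unitriangular matrix
$u=u(f)$ such that $H(f\circ u)=u^TH(f)u$ is diagonal, and the entries of $\Delta(f)u(f)$
are polynomial in~$f$. (The condition says that $H(f)u$ is lower triangular. For the
$j$th column of $u$, this is a linear system with determinant $\Delta_{j-1}(f)$.) If $t$
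is the diagonal part of $b$, uniqueness gives $u(f\circ b)=b^{-1}u(f)\,t$, and so
\begin{equation}\label{eq:nf}
 (f\circ b)\circ u(f\circ b)=\big(f\circ u(f)\big)\circ t .
\end{equation}
Let $F(f)$ be the coefficient of $x^\alpha$ in $\Delta(f)^n\cdot\big(f\circ u(f)\big)$.
This is a polynomial in~$f$. By~\eqref{eq:nf} it transforms with weight $n\delta+\alpha$
on the dense set where $\Delta\ne0$, hence everywhere.

By assumption $\Delta(p)\ne0$ and $u(p)$ is the identity, so $F(p)\ne0$ as well.
By~\eqref{eq:test}, both $\delta$ and $n\delta+\alpha$ lie in $S(Z)$.
\end{proof}

\section{Proofs}

Assume now that $N\ge n$ and that $Z$ contains all products of $n$ linear forms. This
holds for $\Det_n$, because such a product is the determinant of a diagonal matrix. We
treat first the cone and then the group.

\begin{proposition}\label{pr:cone}
For $1\le k\le n$, the monoid $S(Z)$ contains a positive multiple of $\omega_k$.
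\end{proposition}

\begin{proof}
Put $\ell_r:=x_1+rx_2+\cdots+r^{k-1}x_k$ and $p:=\ell_1\cdots\ell_n\in Z\cap W_k$. Write
$\|\cdot\|$ for the Euclidean norm of the coefficient vector of a form, and let
$g\in\Sl_k$. Any $k$ of the $\ell_r$ have a nonzero integer determinant (Vandermonde),
which the substitution $g$ does not change. Hadamard's inequality therefore gives
\[
 \prod_{r\in J}\|\ell_r\circ g\|\ge1
 \qquad\text{for every $k$-element set } J\subseteq\{1,\ldots,n\}.
\]
Multiplying over all $J$, we get $\prod_{r=1}^n\|\ell_r\circ g\|\ge1$. Hence
$\|p\circ g\|\ge c$, where $c$ is the minimum norm of a product of $n$ linear forms of
norm one. By compactness this minimum is attained, so $c>0$ and Lemma~\ref{le:inv}
applies.
\end{proof}

\begin{proposition}\label{pr:group}
The group $A(S(Z))$ contains every $\la\in\Z^n$ such that $n$ divides $|\la|$.
\end{proposition}

\begin{proof}
The $n\times n$ matrices
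\[
 M_1:=I,\qquad M_2:=\diag(1,-1,0,\ldots,0),\qquad M_3:=\diag(1,1,-2,0,\ldots,0)
\]
are orthogonal for the inner product $\tr(MM')$. Extend them to an orthogonal basis
$M_1,\ldots,M_k$ of the real diagonal matrices, so that $k=n$. The matrix
$Y:=x_2M_2+\cdots+x_kM_k$ has trace zero, and Newton's identities give
\[
 p:=\det(x_1I+Y)
   =x_1^n-\tfrac12\,x_1^{n-2}\tr(Y^2)+\tfrac13\,x_1^{n-3}\tr(Y^3)+\cdots,
\]
where the omitted terms have lower degree in $x_1$. We have $p\in Z$, and by
orthogonality
\[
 H(p)=\diag\big(n(n-1),-\tr(M_2^2),\ldots,-\tr(M_k^2)\big),
\]
which is invertible. Since $\tr(M_2^2)=\tr(M_2^2M_3)=2$, the monomials
\[
 x_1^n,\qquad x_1^{n-2}x_2^2,\qquad x_1^{n-3}x_2^2x_3
\]
occur in $p$, with coefficients $1,-1,2$. By Lemma~\ref{le:hess}, the group $A(S(Z))$
contains $ne_1$, and also the difference $e_3-e_1$ of the last two exponents. Permuting
$x_2,\ldots,x_k$ in $p$ preserves the hypotheses of that lemma, so the group contains
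$e_j-e_1$ for all $2\le j\le k$. It remains to write
$\la=|\la|\,e_1+\sum_j\la_j(e_j-e_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\la$ be a partition with at most $n$ parts and size divisible by~$n$. It is a
nonnegative integer combination of $\omega_1,\ldots,\omega_n$, so a positive multiple of
$\la$ lies in $S(Z)$ by Proposition~\ref{pr:cone}. Moreover, $\la\in A(S(Z))$ by
Proposition~\ref{pr:group}. Thus $\la\in\Sat(S(Z))$. Take $Z=\Det_n$.
\end{proof}

\begin{remark}
Taking for $Z$ the Chow variety in $W_n$, we have also proved~\cite[Thm.~3]{BHI}, which
describes the saturation of its monoid. The hypothesis $n>2$ was needed only for the term
$\tr(Y^3)$. It cannot be dropped, as observed in~\cite{BHI} for the Chow variety: for
quadratic forms only partitions with even parts occur.
\end{remark}

\subsection{Partitions with more than $n$ rows}

For Theorem~\ref{th:full} we apply the same two lemmas to determinants of matrices that
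are not diagonal. Only the cone needs a new argument.

\begin{proposition}\label{pr:cone-full}
For $1\le k\le n^2$, the monoid $S(\Det_n)$ contains a positive multiple of $\omega_k$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity, let
$D:=\diag(1,\zeta,\ldots,\zeta^{n-1})$, and let $P$ be the cyclic permutation matrix with
$DP=\zeta PD$. Choose distinct pairs $(a_1,b_1),\ldots,(a_k,b_k)\in(\Z/n\Z)^2$ and put
\[
 B_i:=P^{a_i}D^{b_i},\qquad p:=\det(x_1B_1+\cdots+x_kB_k)\in\Det_n\cap W_k .
\]
The monomials of $p$ have two properties.
\begin{enumerate}
\item[(a)] Each $x_i^n$ occurs in $p$.
\item[(b)] For $i\ne j$, the forms $p$ and $x_j\partial_ip$ have no monomial in common.
\end{enumerate}
Property (a) holds because $\det B_i\ne0$. For (b), note that
$DB_iD^{-1}=\zeta^{a_i}B_i$ and $P^{-1}B_iP=\zeta^{b_i}B_i$. Conjugation preserves the
determinant, so every monomial $x^\alpha$ of $p$ satisfies $\sum_r\alpha_r(a_r,b_r)=0$ in
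$(\Z/n\Z)^2$. For a monomial of $x_j\partial_ip$, this sum is
$(a_j,b_j)-(a_i,b_i)\ne0$.

We now give $W_k$ the $L^2$ inner product of the unit sphere in $\C^k$. It is invariant
under unitary substitutions, and distinct monomials are orthogonal. On the space of real
diagonal matrices $h$ of trace zero, (a) shows that $\|p\circ\exp h\|$ is at least a
positive constant times $\max_i\exp(nh_{ii})$. So this function tends to infinity with
$h$ and attains a minimum. Rescaling the variables does not affect (b) or membership in
$\Det_n$, so we may assume that the minimum is at $h=0$.

Let $h$ be any Hermitian matrix of trace zero and put
$L:=\sum_{i,j}h_{ij}x_j\partial_i$, so that $f\circ\exp(zh)=\exp(zL)f$ for $z\in\C$. For
imaginary $z$ this operator is unitary, hence $L$ is self-adjoint. Moreover
$\langle Lp,p\rangle=0$. Indeed, the terms with $i\ne j$ contribute zero by (b). The
diagonal part $h'$ of $h$ contributes half the derivative of $\|p\circ\exp(th')\|^2$ at
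$t=0$, which is zero by minimality. The inequality $\exp(2t)\ge1+2t$, applied to the
eigenvalues of $L$, now gives
\[
 \|p\circ\exp h\|^2=\langle\exp(2L)p,p\rangle
 \ge\|p\|^2+2\langle Lp,p\rangle=\|p\|^2 .
\]
By the polar decomposition, every $g\in\Sl_k$ equals $\exp(h)\,v$ with such an $h$ and a
unitary~$v$. Hence $\|p\circ g\|\ge\|p\|>0$, and Lemma~\ref{le:inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}]
By Proposition~\ref{pr:cone-full}, every partition with at most $n^2$ parts has a
positive multiple in $S(\Det_n)$. In the proof of Proposition~\ref{pr:group}, extend
$M_1,M_2,M_3$ instead to an orthogonal basis of the real space of all Hermitian
$n\times n$ matrices. Then $k=n^2$ and $p\in\Det_n$, and the rest of that proof is
unchanged. It shows that $A(S(\Det_n))$ contains every $\la\in\Z^{n^2}$ such that $n$
divides $|\la|$. This proves one inclusion. The other holds because $S(\Det_n)$ consists
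of partitions with at most $n^2$ parts and size divisible by~$n$.
\end{proof}

\end{document}
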